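\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{resultA}{Size and Multiplicative Bounds (Theorems \ref{th:mult} and \ref{th:lower})}
\newtheorem*{resultB}{Approximation Theorem (Theorem \ref{th:main})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dw}{\mathrm{d}^{\mathrm{w}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\Wass}{\mathrm{W}_2}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Unif}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

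\title{Pruned $k$-Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-distance to a cloud of $N$ points supports geometric inference in the
presence of outliers, but its sublevel sets are unions of too many balls. The
witnessed $k$-distance uses only $N$ balls, at the price of a constant factor in
the error. In this paper, we show that this factor can be brought down to
$1+\eps$ with $(N/k)^{O(1/\eps^2)}$ balls, for every point cloud in every
dimension, and that the order of the exponent is optimal. When the points are a
noisy sample of a low-dimensional measure, our approximation recovers the
distance to the support with coefficients that are optimal up to the factor
$1+\eps$. The failure probability is exponentially small in $k$, and the noise
only needs a second moment.
\end{abstract}

\maketitle

\section{Introduction}

Many methods for recovering a compact set $K\subseteq\R^d$ from a finite sample
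proceed by approximating the distance function $\dd_K$. If $K$ is regular
enough, a good uniform approximation determines the homotopy type of the offsets
of $K$ \cite{CCL} and their Betti numbers \cite{CEH}. The distance to the sample
itself is such an approximation only when no point strays far from $K$.

The \emph{distance to a measure} of Chazal, Cohen-Steiner, and M\'erigot
\cite{CCM} lifts this restriction. For a cloud $P$ of $N$ points and a mass
parameter $m_0=k/N$, it becomes the \emph{$k$-distance} $\dd_{P,k}$, the root
mean square distance to the $k$ nearest points of $P$. Its square is a power
distance,
\begin{equation}\label{eq:power}
\dd_{P,k}(y)^2=\min_C\ \norm{y-\bar c}^2+s_C^2,
\end{equation}
where $C$ ranges over the $k$-element subsets of $P$, and $\bar c$ and $s_C^2$
are the barycenter and the variance of $C$. Its sublevel sets are therefore
unions of balls, which weighted $\alpha$-complexes can represent \cite{Ede}. The
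obstacle is the number of balls, one for each order-$k$ Voronoi cell.

\para{Approximating the $k$-distance}
Guibas, M\'erigot, and Morozov \cite{GMM} asked how well one can do by
restricting \eqref{eq:power} to a few barycenters. Their \emph{witnessed
$k$-distance} $\dw_{P,k}$ keeps the $N$ subsets formed by the $k$ nearest
neighbors of a data point, and is at most $(2+\sqrt2)\,\dd_{P,k}$. Buchet,
Chazal, Oudot, and Sheehy \cite{BCOS} lowered this ratio to $\sqrt6$, and
obtained the same overall distortion with weighted balls centered at the data
points. To our knowledge, no better ratio was available with polynomially many
balls in arbitrary dimension.

Other approaches offer different guarantees. Har-Peled and Kumar \cite{HK}
evaluate $\dd_{P,k}$ within a factor $1+\eps$ using space roughly proportional
to $N/k$, but their structure is exponential in $d$ and is not a power distance.
Br\'echeteau and Levrard \cite{BL} select a prescribed number of barycenters and
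control the error with respect to the distance to the measure on average, with
constants that depend on the measure. On the negative side, M\'erigot \cite{Mer}
showed that for $k=N/2$ and certain random clouds on the unit sphere, a uniform
error equal to a small multiple of $d^{-1/2}$ requires a number of balls
exponential in $d$.

\para{Contributions}
We introduce the \emph{pruned $k$-distance} $\dd^\eps_{P,k}$, which is again a
restriction of \eqref{eq:power}. It differs from $\dw_{P,k}$ in two ways. The
witnesses move along short walks instead of staying at the data points, and
a barycenter is discarded when those of smaller variance make it nearly
redundant. Our first result determines the dimension-free trade-off between size
and accuracy, up to the constant in the exponent.

\begin{resultA}
For every $P\subseteq\R^d$, every $k$, and every $\eps\in(0,1]$, the pruned
$k$-distance uses at most $2(N/k)^{\lceil 20/\eps^2\rceil}$ barycenters and
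satisfies
\[ \dd_{P,k}\le\dd^\eps_{P,k}\le(1+\eps)\,\dd_{P,k}. \]
Conversely, for $\eps\le1/14$ and every ratio $N/k$ that is a power of two,
there are clouds for which any power distance with relative error $\eps$ needs
$(N/k)^{\Omega(1/\eps^2)}$ sites.
\end{resultA}

For a fixed mass parameter, the size depends neither on $N$ nor on $d$. For a
fixed $\eps$, the function can be computed in polynomial time. Along the way, we
show that the worst-case ratio of the witnessed $k$-distance is exactly
$1+\sqrt2$, which settles a question left open in \cite{BCOS}.

Our main result concerns the sampling model of \cite{GMM}.
\begin{itemize}
\item[(H1)] A probability measure $\mu$ with compact support $K$ has dimension
at most $\ell$, with constant $\alpha_\mu$ (Definition~\ref{def:dim}). We take
$\ell\ge1$.
\item[(H2)] A probability measure $\nu$ satisfies $\Wass(\mu,\nu)\le\sigma$.
\item[(H3)] The $N$ points of $P$ are independent, with law $\nu$.
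\end{itemize}
The Approximation Theorem of \cite{GMM}, which we always cite in its arXiv
version, bounds $\norm{\dw_{P,k}-\dd_K}_\infty$ by
\[ 54\,m_0^{-1/2}\sigma+24\,(m_0/\alpha_\mu)^{1/\ell}. \]
The ratio of \cite{BCOS} gives the coefficient $\sqrt6$ on both terms, with
$\sigma$ replaced by the Wasserstein distance from $\mu$ to the empirical
measure, which then remains to be estimated. We prove the following.

\begin{resultB}
Assume \textup{(H1)--(H3)}, and let $m_0=k/N\le3/4$ and $\eps\in(0,1]$. Then
\[
\norm{\dd^\eps_{P,k}-\dd_K}_\infty\le(1+\eps)\Bigl(m_0^{-1/2}\sigma+
\sqrt{\tfrac{\ell}{\ell+2}}\,(m_0/\alpha_\mu)^{1/\ell}\Bigr)
\]
with probability at least
$1-8(48/\eps)^\ell\,m_0^{-1}\exp(-10^{-6}\eps^4k)$. A variant with at most
$9N/k$ barycenters satisfies twice this bound, with the same probability.
\end{resultB}

Apart from the factor $1+\eps$, neither coefficient can be lowered by a function
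that approximates the $k$-distance from above within a constant ratio. The
probability does not involve $d$, $\sigma$, the diameter of $K$, or the tails of
$\nu$. In this respect the pruned function is better even than the exact
$k$-distance. We show in Section~\ref{sec:discussion} that under (H1)--(H3)
alone, both $\dd_{P,k}$ and $\dw_{P,k}$ can fail with probability of order
$1/N$. In particular, the exponential probability stated in \cite{GMM} requires
a further assumption on $\nu$. We have not tried to optimize the constants in
the exponents.

\para{Outline}
Section~\ref{sec:background} fixes the notation. In Section~\ref{sec:pruned} we
construct the pruned $k$-distance and prove the bounds on its size.
Section~\ref{sec:quality} compares it with $\dd_K$ under deterministic
conditions. Section~\ref{sec:sampling} verifies these conditions for random
samples and concludes with the main theorem. Examples and consequences are
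collected in Section~\ref{sec:discussion}.

\section{Background}\label{sec:background}

\subsection{Wasserstein distance and distance to a measure}
The Wasserstein distance $\Wass(\mu,\nu)$ is the infimum of
$(\Exp\norm{X-Y}^2)^{1/2}$ over all pairs of random vectors with laws $\mu$ and
$\nu$. We write $\Unif_P$ for the uniform probability measure on $P$. All balls
are closed.

Let $r_{\mu,a}(y)$ be the least radius of a ball centered at $y$ with
$\mu$-mass at least $a$. For $m\in(0,1]$, the distance to $\mu$ is given by
\[ \dd_{\mu,m}(y)^2=\frac1m\int_0^m r_{\mu,a}(y)^2\,\dd a . \]
It is non-decreasing in $m$, and it is at least the distance to the support of
$\mu$. We use the stability theorem of \cite[Theorem 3.5]{CCM} (see also
\cite{BCOS}): for all probability measures $\mu,\nu$ and all $m\in(0,1]$,
\begin{equation}\label{eq:stab}
\norm{\dd_{\mu,m}-\dd_{\nu,m}}_\infty\le m^{-1/2}\,\Wass(\mu,\nu).
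\end{equation}

\subsection{Clusters and $k$-distance}
The cloud $P=(p_1,\dots,p_N)$ may contain repeated points, which we tell apart
by their indices. A \emph{cluster} is a set $C$ of $k$ points of $P$. We denote
its barycenter by $\bar c$ and call the square root $s_C$ of its variance its
\emph{spread}. Put
\[
f_C(y)=\Bigl(\frac1k\sum_{p\in C}\norm{y-p}^2\Bigr)^{1/2}
=\bigl(\norm{y-\bar c}^2+s_C^2\bigr)^{1/2}.
\]
This function is $1$-Lipschitz, and it is at least the mean of $\norm{y-p}$ over
$p\in C$. For a family $\cC$ of clusters, let $\dd_\cC=\min_{C\in\cC}f_C$, with
$\dd_\emptyset=+\infty$. The family of all clusters gives
$\dd_{P,k}=\dd_{\Unif_P,m_0}$, so that $\dd_\cC\ge\dd_{P,k}$ for every $\cC$.

Let $\NN(z)$ be the cluster of the $k$ nearest neighbors of $z$, with ties
broken by index. We say that $z$ \emph{witnesses} it, and we have
$\dd_{P,k}(z)=f_{\NN(z)}(z)$. The family $\{\NN(p):p\in P\}$ defines
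$\dw_{P,k}$.

\subsection{Tail inequalities}
Let $S$ be a sum of independent random variables with values in $[0,b]$. For
$0<x\le1$, the Chernoff bounds \cite[Chapter 1]{DP} state that
\begin{equation}\label{eq:chernoff}
\begin{aligned}
\Prob(S\ge(1+x)A)&\le e^{-x^2A/(3b)}&&\text{if }\Exp S\le A,\\
\Prob(S\le(1-x)A)&\le e^{-x^2A/(2b)}&&\text{if }\Exp S\ge A.
\end{aligned}
\end{equation}
If the second moments of the variables add up to at most $v$, Bernstein's
inequality \cite[Chapter 2]{BLM} states that, for $x>0$,
\begin{equation}\label{eq:bernstein}
\Prob(S\ge\Exp S+x)\le\exp\bigl(-x^2/(2v+2bx/3)\bigr).
\end{equation}
Finally, a uniform vector $u\in\{-1,1\}^n$ satisfies
$\Exp e^{\ip au}\le e^{\norm a^2/2}$ for every $a\in\R^n$. Hence
$\Prob(\ip au\ge x\norm a)\le e^{-x^2/2}$ for $a\ne0$ and $x>0$.

\section{Pruned $k$-Distance}\label{sec:pruned}

We first describe a rule that reduces any family of clusters to a small one. We
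then produce a good family to start from, and finally show that the resulting
size is of the right order. In this section the cloud $P$ is arbitrary.

\subsection{Pruning a family of clusters}

\begin{definition}
Let $\lambda>1$, and let $\cC$ be a non-empty family of clusters. Starting from
$\cB=\emptyset$, scan $\cC$ in order of non-decreasing spread, and add the
current cluster $C$ to $\cB$ if
\begin{equation}\label{eq:test}
\lambda f_C(y)<\dd_\cB(y)\quad\text{for some }y\in\R^d.
\end{equation}
The final family $\cB$ is the \emph{$\lambda$-pruning} of $\cC$.
\end{definition}

A greedy scan by increasing radius also underlies the density nets of \cite{CDG}
and the Declutter algorithm of \cite{BDWW}, which both select data points. Here
we select barycenters. For $\lambda$ close to $1$ the retained clusters may
overlap heavily, so they cannot be counted by a disjointness argument.

\begin{theorem}[Size Bound]\label{th:size}
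Let $\delta=\lambda-1/\lambda$, and let $t>2/\delta^2$ be an integer. The
$\lambda$-pruning $\cB$ of $\cC$ satisfies
\[
\dd_\cC\le\dd_\cB\le\lambda\,\dd_\cC
\qquad\text{and}\qquad
|\cB|\le\frac{(N/k)^t}{1-2/(t\delta^2)}.
\]
In particular, a $2$-pruning has at most $9N/k$ clusters.
\end{theorem}

The proof rests on a packing lemma. It combines a double counting, in the style
of the Johnson bound for codes, with the averaging identity used by Maurey
\cite{Pis} and by Inaba, Katoh, and Imai \cite{IKI}. If $\bar x$ denotes the
mean of a $t$-tuple $x$, this identity reads
\begin{equation}\label{eq:maurey}
\frac1{k^t}\sum_{x\in C^t}\norm{\bar x-\bar c}^2=\frac{s_C^2}{t}.
\end{equation}

\begin{lemma}[Packing]\label{lem:packing}
Let $\delta>0$, and let $C_1,\dots,C_M$ be clusters such that
$\norm{\bar c_i-\bar c_j}>\delta\max(s_{C_i},s_{C_j})$ whenever $i\ne j$. Then,
for every integer $t\ge1$,
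\[ M\bigl(1-2/(t\delta^2)\bigr)\le(N/k)^t. \]
\end{lemma}

\begin{proof}
Since the inequalities are strict, we can choose weights $a_i>0$ such that
$a_is_{C_i}^2\le1$ and $a_i\norm{\bar c_i-\bar c_j}^2\ge\delta^2$ for all
$j\ne i$. For a tuple $x\in P^t$, let $I(x)=\{i:x\in C_i^t\}$. Suppose that
$I=I(x)$ is not empty, and put $A=\sum_{i\in I}a_i$. Expanding the squares
around $\bar x$ gives
\begin{align*}
\sum_{i,j\in I}a_ia_j\norm{\bar c_i-\bar c_j}^2
&=2A\sum_{i\in I}a_i\norm{\bar c_i-\bar x}^2
-2\Bigl\lVert\sum_{i\in I}a_i(\bar c_i-\bar x)\Bigr\rVert^2 .
\end{align*}
The left-hand side is at least
$\delta^2\sum_{i\in I}(A-a_i)=\delta^2A(|I|-1)$. Therefore
\[ \delta^2\bigl(|I(x)|-1\bigr)\le2\sum_{i\in I(x)}a_i\norm{\bar c_i-\bar x}^2, \]
and this also holds when $I(x)$ is empty. We sum over the $N^t$ tuples. Each
index $i$ belongs to $I(x)$ for exactly $k^t$ of them, so \eqref{eq:maurey}
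yields $\delta^2(Mk^t-N^t)\le2Mk^t/t$.
\end{proof}

\begin{proof}[Proof of the Size Bound Theorem]
Once a cluster $C$ has been scanned, we have $\dd_\cB\le\lambda f_C$, whether or
not it was retained. Since $\dd_\cB$ only decreases during the scan, the first
claim follows.

Suppose that $A$ is retained before $C$ is scanned, so that $s_A\le s_C$, and
that $\norm{\bar a-\bar c}\le\delta s_C$. For every $y$, Young's inequality gives
\[
\norm{y-\bar a}^2\le\lambda^2\norm{y-\bar c}^2
+\frac{\lambda^2}{\lambda^2-1}\norm{\bar a-\bar c}^2
\le\lambda^2\norm{y-\bar c}^2+(\lambda^2-1)s_C^2 .
\]
Adding $s_A^2\le s_C^2$ shows that $f_A\le\lambda f_C$ everywhere, so $C$ is
discarded. The retained clusters thus satisfy the hypothesis of the Packing
Lemma. For $\lambda=2$ we have $\delta=3/2$, and we take $t=1$.
\end{proof}

\subsection{Moving the witnesses}
The most economical family to prune is the one witnessed by the data points. Its
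quality can be determined exactly.

\begin{lemma}[General Bound]\label{lem:general}
For every $P$ and $k$, one has $\dw_{P,k}\le(1+\sqrt2)\,\dd_{P,k}$. No smaller
constant has this property.
\end{lemma}

\begin{proof}
Let $C=\NN(y)$. For each $p\in C$,
\[ \dw_{P,k}(y)\le f_{\NN(p)}(p)+\norm{y-p}\le f_C(p)+\norm{y-p}. \]
The mean of $f_C(p)^2$ over $p\in C$ is $2s_C^2\le2f_C(y)^2$, and the mean of
$\norm{y-p}$ is at most $f_C(y)$. Averaging proves the inequality.

For sharpness we use a configuration of the kind considered in \cite{BCOS}. Let
$1<a<1+\sqrt2$, and let $P\subseteq\R^k$ consist of the basis vectors $e_i$
together with $k-1$ copies of each $ae_i$. Every data point witnesses the $k$
points on its own axis. Hence $\dw_{P,k}(0)^2=(1+(k-1)a^2)/k$, which tends to
$a^2$ as $k\to\infty$, whereas $\dd_{P,k}(0)=1$.
\end{proof}

To do better, we need witnesses outside $P$. Given an approximate position $g$
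of a useful barycenter, we repeatedly shift a witness by a small multiple of the
difference between $g$ and the barycenter that it currently witnesses.

\begin{definition}
Let $\eta\in(0,1/4]$. A finite set $G\subseteq\R^d$ is an \emph{$\eta$-guide
set} if for every cluster $C$ there is a $g\in G$ with
$\norm{g-\bar c}\le\eta s_C/2$. The \emph{walk} guided by $g$ is the sequence
\[ z_0=g,\qquad z_{j+1}=z_j+\frac{\eta}{16}\,(g-b_j), \]
where $b_j$ is the barycenter of $\NN(z_j)$. We denote by $\cC_G$ the family of
the clusters $\NN(z_j)$, for all $g\in G$ and $0\le j<T=\lceil33/\eta^2\rceil$.
\end{definition}

The walk is an inexact subgradient descent on the convex function
$f_C^2-\dd_{P,k}^2$, and we analyze it by the usual potential argument for such
methods (see, e.g., \cite{Zin}).

\begin{lemma}[Walk]\label{lem:walk}
If $G$ is an $\eta$-guide set, then $\dd_{\cC_G}\le(1+\eta)\,\dd_{P,k}$.
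\end{lemma}

\begin{proof}
Translate the query point to the origin, and let $C=\NN(0)$ and $D=f_C(0)$.
Choose $g\in G$ with $\norm{g-\bar c}\le\eta s_C/2\le\eta D/2$. Since
$D^2=\norm{\bar c}^2+s_C^2$, the Cauchy--Schwarz inequality gives
$\norm g\le R:=(1+\eta^2/4)^{1/2}D$.

Assume, for a contradiction, that $F_j:=f_{\NN(z_j)}(0)>(1+\eta)D$ for all
$j<T$ along the walk guided by $g$. We claim that
\begin{equation}\label{eq:descent}
\norm{z_j}\le R\quad\Longrightarrow\quad
\norm{z_{j+1}}^2<\norm{z_j}^2-\eta^2D^2/32 .
\end{equation}
We drop the index $j$ and put $\gamma=\eta/16$. The inequality
$f_{\NN(z)}(z)^2\le f_C(z)^2$ expands to
$2\ip{z}{\bar c-b}\le D^2-F^2$. Since $\norm b\le F$, we obtain
\begin{align*}
\norm{z+\gamma(g-b)}^2-\norm z^2
&=2\gamma\ip{z}{\bar c-b}+2\gamma\ip{z}{g-\bar c}+\gamma^2\norm{g-b}^2\\
&\le\gamma\bigl(D^2-F^2+\eta RD+\gamma(R+F)^2\bigr).
\end{align*}
Write $F=(1+\eta)\phi$, so that $\phi>D$ and $R\le F$. The parenthesis is at
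most
\[
\bigl(-\eta(2+\eta)+\eta(1+\eta)+\eta(1+\eta)^2/4\bigr)\phi^2\le-\eta\phi^2/2,
\]
which proves \eqref{eq:descent}. By induction, it applies at every step, and
\[
\norm{z_T}^2<R^2-T\eta^2D^2/32\le(65/64-33/32)D^2\le0,
\]
a contradiction.
\end{proof}

\begin{lemma}[Guides]\label{lem:guides}
Let $t=\lceil64/\eta^2\rceil$ and $L=2(N/k)^t$.
\begin{itemize}
\item[(i)] The means of all tuples in $P^t$ form an $\eta$-guide set.
\item[(ii)] For $\zeta\in(0,1)$, the means of $\lceil L\ln(L/\zeta)\rceil$
independent uniform tuples in $P^t$ form an $\eta$-guide set with probability at
least $1-\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a tuple $x$ \emph{good} for a cluster $A$ if
$\norm{\bar x-\bar a}\le\eta s_A/4$. By \eqref{eq:maurey} and Markov's
inequality, at least three quarters of the tuples in $A^t$ are good for $A$.
This proves (i). It also shows that a uniform tuple in $P^t$ is good for $A$
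with probability at least $1/L$.

For the analysis of (ii), scan all clusters by non-decreasing spread. Put $C$ in
a family $\cA$ unless some earlier $A\in\cA$ has
$\norm{\bar a-\bar c}\le\eta s_C/4$. The Packing Lemma with $\delta=\eta/4$
gives $|\cA|\le L$. By the union bound, with probability at least $1-\zeta$
every $A\in\cA$ has a good tuple among those drawn. Now any cluster $C$ has an
$A\in\cA$ with $s_A\le s_C$ and $\norm{\bar a-\bar c}\le\eta s_C/4$, and the
mean of a good tuple for $A$ lies within $\eta s_C/2$ of $\bar c$.
\end{proof}

\begin{definition}
Let $\eps\in(0,1]$ and $\eta=\eps/4$, and let $G$ be any $\eta$-guide set. The
\emph{pruned $k$-distance} $\dd^\eps_{P,k}$ is the function $\dd_\cB$, where
$\cB$ is the $(1+\eta)$-pruning of $\cC_G$.
\end{definition}

\begin{theorem}[Multiplicative Bound]\label{th:mult}
The pruned $k$-distance uses at most $2(N/k)^{\lceil20/\eps^2\rceil}$
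barycenters, and $\dd_{P,k}\le\dd^\eps_{P,k}\le(1+\eps)\,\dd_{P,k}$.
\end{theorem}

\begin{proof}
The Walk Lemma and the Size Bound Theorem give the ratio
$(1+\eta)^2\le1+\eps$. For $\lambda=1+\eta$ we have
$\delta=\eta(2+\eta)/(1+\eta)\ge0.45\,\eps$, so $t=\lceil20/\eps^2\rceil$
satisfies $t\delta^2\ge4$.
\end{proof}

\para{Computation}
The function $\dd_\cB^2-\lambda^2f_C^2$ is a minimum of $|\cB|$ affine
functions, minus $(\lambda^2-1)\norm y^2$. The test \eqref{eq:test} is therefore
a convex quadratic program, solvable in polynomial time for rational data
\cite{KTK}. With the guides of Lemma~\ref{lem:guides}(i), the whole construction
is deterministic and polynomial in $N$ and $d$ for fixed $\eps$. With those of
Lemma~\ref{lem:guides}(ii) and a fixed $\zeta$, it performs
$(2N/k)^{O(1/\eps^2)}$ nearest neighbor queries, each costing $O(Nd)$ arithmetic
operations, and at most as many tests.

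\subsection{Lower bound}
We now show that the exponent $1/\eps^2$ is necessary, even with arbitrary
sites, arbitrary weights, and errors of both signs. As in M\'erigot's bound for
$k=N/2$ \cite{Mer}, the reason is that the barycenters extend about equally far
in exponentially many directions. Our example works for every ratio $N/k=2^j$.

\begin{theorem}[Lower Bound]\label{th:lower}
Let $j\ge1$, let $q\ge1$ be odd, and let $0<\eps\le1/(14\sqrt q)$. Put $n=jq$,
$P=\{-1,1\}^n$, and $k=2^{n-j}$. If a function
$\varphi(y)=\min_{a\in S}(\norm{y-a}^2-w_a)^{1/2}$, with $S\subseteq\R^n$ finite
and $w_a\in\R$, satisfies
$(1-\eps)\dd_{P,k}\le\varphi\le(1+\eps)\dd_{P,k}$ on $\R^n$, then
\[ |S|\ge(N/k)^{q/35}. \]
\end{theorem}

For $\eps\le1/14$, the largest admissible $q$ is at least $(14\eps)^{-2}/3$.
Repeating every point, and scaling $k$ accordingly, makes $N$ as large as we
like without changing $\dd_{P,k}$ or $N/k$.

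\begin{proof}
Let $\beta=(3q)^{-1/2}$, so that $\eps\le\beta/8$. Every cluster satisfies
$f_C(y)^2=\norm y^2-2\ip{\bar c}{y}+n$. In particular, $\dd_{P,k}(0)^2=n$. By
Jensen's inequality,
\[
e^{\norm{\bar c}^2}\le\frac1k\sum_{p\in C}e^{\ip{\bar c}{p}}
\le\frac Nk\,e^{\norm{\bar c}^2/2},
\]
so $\norm{\bar c}\le\sqrt{2j\ln2}\le2.1\,\beta\sqrt n$. It follows that
\begin{equation}\label{eq:cube1}
\dd_{P,k}(y)^2\ge2n(1-2.1\,\beta)\quad\text{whenever }\norm y^2=n.
\end{equation}

Next, split the coordinates into $j$ blocks of length $q$, and fix $u\in P$. The
points whose inner product with $u$ is positive on every block form a cluster
$C$, because $q$ is odd. We have $\ip{\bar c}{u}=j\,\Exp|Z|$, where $Z$ is a sum
of $q$ independent signs. By H\"older's inequality,
$\Exp|Z|\ge(\Exp Z^2)^{3/2}(\Exp Z^4)^{-1/2}\ge\sqrt{q/3}$. Hence
\begin{equation}\label{eq:cube2}
\dd_{P,k}(u)^2\le2n(1-\beta)\quad\text{for all }u\in P.
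\end{equation}

Let $a\in S$ realize the minimum in $\varphi(u)$, and put
$h(y)=\norm{y-a}^2-w_a$. Then $h\ge(1-\eps)^2\dd_{P,k}^2$ everywhere, so
$h(0)\ge(1-2\eps)n$. By \eqref{eq:cube2}, $h(u)\le2n(1-\beta+3\eps)$. Therefore
\[ \ip au=\tfrac12\bigl(n+h(0)-h(u)\bigr)\ge n(\beta-4\eps)\ge n\beta/2 . \]
In particular $a\ne0$. At $y=\sqrt n\,a/\norm a$, inequality \eqref{eq:cube1}
and $h\ge0$ give $h(y)\ge2n(1-2.1\,\beta-2\eps)$, whence
\[
\sqrt n\,\norm a-\ip au=\tfrac12\bigl(h(u)-h(y)\bigr)
\le n(1.1\,\beta+5\eps)\le2n\beta\le4\ip au .
\]
Thus $\ip au\ge\sqrt n\,\norm a/5$. For a fixed $a\neq0$, this holds for at most
a fraction $e^{-n/50}$ of the points $u\in P$. We conclude that
$|S|\ge e^{n/50}\ge2^{jq/35}$.
\end{proof}

\section{Approximation Quality}\label{sec:quality}

We turn to the comparison with $\dd_K$. We repeatedly use the fact that a
$1$-Lipschitz function that is at most $U$ on $K$ is at most $\dd_K+U$
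everywhere.

\subsection{Dimension of a measure}

\begin{definition}\label{def:dim}
A probability measure $\mu$ with compact support $K$ has \emph{dimension at most
$\ell$}, with constant $\alpha_\mu>0$, if
$\mu(B(p,r))\ge\min(1,\alpha_\mu r^\ell)$ for all $p\in K$ and $r>0$. We then
write
\[ \rho(m)=\sqrt{\tfrac{\ell}{\ell+2}}\,(m/\alpha_\mu)^{1/\ell}. \]
\end{definition}

The condition in \cite{GMM} is stated for radii below the diameter of $K$. It
implies ours, since larger balls have mass one.

For $p\in K$, the definition gives $r_{\mu,a}(p)\le(a/\alpha_\mu)^{1/\ell}$.
Integrating in $a$, we get $\dd_{\mu,m}(p)\le\rho(m)$. By \eqref{eq:stab}, any
probability measure $\nu$ then satisfies
\begin{equation}\label{eq:onK}
\dd_{\nu,m}(p)\le m^{-1/2}\,\Wass(\mu,\nu)+\rho(m)
\qquad(p\in K,\ 0<m\le1).
\end{equation}

\subsection{Bounds}
We begin with a bound in terms of $\Wass(\mu,\Unif_P)$, which needs no pruning.
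The mass $m$ used in the analysis may be larger than $m_0$.

\begin{theorem}[Wasserstein Bound]\label{th:wass}
Assume \textup{(H1)}, and let $W=\Wass(\mu,\Unif_P)$. If a family $\cC$
satisfies $\dd_\cC\le\Lambda\,\dd_{P,k}$, then for every $m\in[m_0,1]$,
\[ -m_0^{-1/2}W\le\dd_\cC-\dd_K\le\Lambda\bigl(m^{-1/2}W+\rho(m)\bigr). \]
\end{theorem}

\begin{proof}
The lower bound follows from \eqref{eq:stab}, since $\dd_\cC\ge\dd_{P,k}$ and
$\dd_{\mu,m_0}\ge\dd_K$. For the upper bound, apply \eqref{eq:onK} to
$\dd_\cC\le\Lambda\,\dd_{\Unif_P,m}$ on $K$.
\end{proof}

Take $\Lambda=1+\sqrt2$ and $m=\Lambda^2m_0$. Since $\Lambda^x/\sqrt x<9$ for
$x=1+2/\ell\in[1,3]$, we find that the witnessed $k$-distance itself satisfies,
for $m_0\le1/6$,
\[ \norm{\dw_{P,k}-\dd_K}_\infty\le m_0^{-1/2}W+9\,(m_0/\alpha_\mu)^{1/\ell}. \]
The corresponding coefficients in \cite{GMM} are $6$ and $24$.

A single distant point can make $W$ arbitrarily large. The main theorem of this
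section shows that, after pruning, a small fraction of $k$ points may be placed
anywhere. For $\lambda>1$ and $\eta\in(0,1]$, we set
\begin{equation}\label{eq:theta}
\tau=1-1/\lambda,\qquad\theta=(\eta\tau/20)^2 .
\end{equation}

\begin{theorem}[Pruned Bound]\label{th:pruned}
Let $\cB$ be the $\lambda$-pruning of a family $\cC$, let $\Delta>0$, and put
$U=(1+\eta)\Delta$. Suppose that
\begin{itemize}
\item[(a)] $\lambda\,\dd_\cC\le U$ on $K$;
\item[(b)] there is a set $O$ of at most $\theta k$ points of $P$ such that
every cluster $C$ satisfies
$\frac1k\sum_{p\in C\setminus O}\dd_K(p)\le(1+\eta/2)\Delta$.
\end{itemize}
Then $\norm{\dd_\cB-\dd_K}_\infty\le U$.
\end{theorem}

Note that (b) and the inequality $\norm{y-p}\ge\dd_K(y)-\dd_K(p)$ give, for
every cluster $C$ and every $y$,
\begin{equation}\label{eq:rough}
f_C(y)\ge\frac1k\sum_{p\in C\setminus O}\norm{y-p}\ge(1-\theta)\,\dd_K(y)-U .
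\end{equation}
We first deduce that pruning removes all clusters of large spread.

\begin{lemma}[Spread]\label{lem:spread}
Under \textup{(a)} and \textup{(b)}, every $C\in\cB$ has $s_C\le4U/\tau$.
\end{lemma}

\begin{proof}
We may assume that $s_C>U$. Let $\cB'$ be the family retained before $C$ was
scanned. For $p\in K$, condition (a) provides $A\in\cC$ with
$\lambda f_A(p)\le U$. Since $s_A\le f_A(p)<s_C$, the cluster $A$ was scanned
before $C$, and so $\dd_{\cB'}(p)\le\lambda f_A(p)\le U$. Hence
$\dd_{\cB'}\le\dd_K+U$ everywhere.

As $C$ was retained, some point $y$ satisfies $\lambda f_C(y)<\dd_K(y)+U$.
Multiplying by $1-\theta$ and using \eqref{eq:rough}, we get
\[ \bigl((1-\theta)\lambda-1\bigr)f_C(y)\le2U . \]
The factor on the left equals $\lambda(\tau-\theta)\ge\tau/2$, and
$s_C\le f_C(y)$.
\end{proof}

\begin{proof}[Proof of the Pruned Bound Theorem]
On $K$ we have $\dd_\cB\le\lambda\,\dd_\cC\le U$, so $\dd_\cB\le\dd_K+U$.

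For the other direction, fix $C\in\cB$. Inequality \eqref{eq:rough} at
$y=\bar c$ and the Spread Lemma give $\dd_K(\bar c)\le2(s_C+U)\le10U/\tau$. We
bound $\dd_K(p)$ by $\dd_K(\bar c)+\norm{p-\bar c}$ and apply the
Cauchy--Schwarz inequality. Since $\sqrt\theta\le1/20$ and $U\le2\Delta$,
\[
\frac1k\sum_{p\in C\cap O}\dd_K(p)\le\theta\,\dd_K(\bar c)+\sqrt\theta\,s_C
\le(10\theta+4\sqrt\theta)\frac U\tau
\le\frac{9\sqrt\theta\,\Delta}{\tau}\le\frac{\eta\Delta}{2}.
\]
Together with (b), this shows that the mean of $\dd_K$ over all of $C$ is at
most $U$. Consequently, for every $y$,
\[
f_C(y)\ge\frac1k\sum_{p\in C}\bigl(\dd_K(y)-\dd_K(p)\bigr)\ge\dd_K(y)-U.
\qedhere
\]
\end{proof}

\section{Convergence under Empirical Sampling}\label{sec:sampling}

It remains to check conditions (a) and (b) for a random sample. Both reduce to
one-dimensional estimates, so we never need $\Unif_P$ to be close to $\nu$ in
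the Wasserstein distance. Throughout this section we assume (H1)--(H3) and let
$\eta\in(0,1]$.

The first lemma handles (a). It views the distance to a measure as an average of
quantiles, as do Chazal, Massart, and Michel \cite{CMM} in their deviation
bounds for the exact $k$-distance.

\begin{lemma}[Coverage]\label{lem:coverage}
Let $m_0\le m\le3/4$ and $u=m^{-1/2}\sigma+\rho(m)$. Then
$\dd_{P,k}\le(1+\eta)u$ on $K$, with probability at least
$1-6(12/\eta)^\ell\,m^{-1}e^{-\eta^3k/216}$.
\end{lemma}

\begin{proof}
Put $\xi=\eta/6$, $m_1=(1+\xi)m$, $m_2=(1+2\xi)m\le1$, and $v=(1+2\xi)u$. Fix
$p\in K$, and abbreviate $r(a)=r_{\nu,a}(p)$. By \eqref{eq:onK} and $\ell\ge1$,
we have $\dd_{\nu,m_2}(p)\le v$. Since $r$ is non-decreasing,
\[
r(m_1)^2\le\frac1{\xi m}\int_{m_1}^{m_2}r(a)^2\,\dd a
\le b:=\frac{1+2\xi}{\xi}\,v^2 .
\]

The distances $\norm{p_i-p}$ have the same joint law as the numbers $r(V_i)$,
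where the $V_i$ are independent and uniform on $(0,1)$. Mark the index $i$ if
$V_i\le m_1$. The expected number of marks is at least $(1+\xi)k$. By
\eqref{eq:chernoff}, there are fewer than $k$ marks with probability at most
$e^{-\xi^2k/(2+2\xi)}\le e^{-\xi^3k}$.

Condition on the set of marked indices, and suppose that it has at least $k$
elements. For the first $k$ of them, the variables $r(V_i)^2$ are independent,
lie in $[0,b]$, and have mean $\dd_{\nu,m_1}(p)^2\le v^2$. By
\eqref{eq:chernoff}, their average exceeds $(1+2\xi)v^2$ with probability at
most $e^{-4\xi^3k/(3+6\xi)}\le e^{-\xi^3k}$. This average is an upper bound for
$\dd_{P,k}(p)^2$. Hence
\begin{equation}\label{eq:pointwise}
\Prob\bigl(\dd_{P,k}(p)>(1+\xi)(1+2\xi)u\bigr)\le2e^{-\xi^3k}.
\end{equation}

Now take a maximal subset of $K$ whose pairwise distances exceed $\xi u$. The
balls of radius $\xi u/2$ around its points are disjoint. Since $u\ge\rho(m)$
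and $(1+2/\ell)^{\ell/2}<3$, each has $\mu$-mass at least $(\xi/2)^\ell m/3$.
The subset thus has at most $3(12/\eta)^\ell/m$ points, and we apply
\eqref{eq:pointwise} to each of them. Every point of $K$ is within $\xi u$ of
the subset, $\dd_{P,k}$ is $1$-Lipschitz, and
$(1+\xi)(1+2\xi)+\xi\le1+\eta$.
\end{proof}

\begin{lemma}[Outliers]\label{lem:outliers}
Let $\Delta>0$ satisfy $\Delta\ge m_0^{-1/2}\sigma$, and let $\tau,\theta$ be as
in \eqref{eq:theta}. Then condition \textup{(b)} holds with probability at least
$1-2e^{-\theta k/6}$.
\end{lemma}

\begin{proof}
Let $X_i=\dd_K(p_i)$. Since $\mu$ is supported on $K$, we have
$\Exp X_i^2\le\sigma^2\le m_0\Delta^2$. Put $H=\Delta\sqrt{2/\theta}$, and let
$O$ consist of the points with $X_i>H$. Markov's inequality gives
$\Exp|O|\le\theta k/2$. By \eqref{eq:chernoff}, $|O|>\theta k$ has probability
at most $e^{-\theta k/6}$.

Let $Y_i=\max(X_i-\Delta/2,0)$ if $X_i\le H$, and $Y_i=0$ otherwise. Then
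$0\le Y_i\le\min(X_i,H)$ and $Y_i\le X_i^2/(2\Delta)$. Thus $S=\sum_iY_i$ has
mean at most $k\Delta/2$, and $\sum_i\Exp Y_i^2\le k\Delta^2$. By
\eqref{eq:bernstein},
\[
\Prob\bigl(S>(1+\eta)k\Delta/2\bigr)
\le\exp\Bigl(-\frac{\eta^2k}{8+4\eta H/(3\Delta)}\Bigr)
\le e^{-\eta^2\tau k/46}\le e^{-\theta k/6},
\]
where we used $\eta H/\Delta=20\sqrt2/\tau$. Outside this event, every cluster
$C$ satisfies
\[
\frac1k\sum_{p\in C\setminus O}\dd_K(p)\le\frac\Delta2+\frac Sk
\le(1+\eta/2)\Delta. \qedhere
\]
\end{proof}

The events in these two lemmas depend only on $P$. We can therefore treat all
starting families at once.

\begin{theorem}[Convergence]\label{th:conv}
Let $\kappa\ge1$, $\lambda>1$, and $m_0\le m\le3/4$. With probability at least
\[
1-6(12/\eta)^\ell\,m^{-1}e^{-\eta^3k/216}-2e^{-\eta^2(1-1/\lambda)^2k/2400},
\]
the $\lambda$-pruning $\cB$ of every family $\cC$ with
$\dd_\cC\le\kappa\,\dd_{P,k}$ satisfies
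\[
\norm{\dd_\cB-\dd_K}_\infty\le(1+\eta)\max\Bigl\{m_0^{-1/2}\sigma,\
\kappa\lambda\bigl(m^{-1/2}\sigma+\rho(m)\bigr)\Bigr\}.
\]
\end{theorem}

\begin{proof}
Apply the Pruned Bound Theorem with $\Delta$ equal to the maximum above. The
Coverage Lemma gives (a), and the Outliers Lemma gives (b).
\end{proof}

Choosing the starting family and the pruning factor gives our main result.

\begin{theorem}[Approximation]\label{th:main}
Assume \textup{(H1)--(H3)}, and let $m_0=k/N\le3/4$ and $\eps\in(0,1]$. Put
\[
E=(1+\eps)\Bigl(m_0^{-1/2}\sigma+
\sqrt{\tfrac{\ell}{\ell+2}}\,(m_0/\alpha_\mu)^{1/\ell}\Bigr),
\]
and let $G$ be any $(\eps/4)$-guide set of $P$. Each of the following holds with
probability at least $1-8(48/\eps)^\ell\,m_0^{-1}\exp(-10^{-6}\eps^4k)$.
\begin{itemize}
\item[(i)] The pruned $k$-distance, which uses at most
$2m_0^{-\lceil20/\eps^2\rceil}$ barycenters, satisfies
$\norm{\dd^\eps_{P,k}-\dd_K}_\infty\le E$.
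\item[(ii)] The $2$-pruning $\cB$ of $\cC_G$, which uses at most $9/m_0$
barycenters, satisfies $\norm{\dd_\cB-\dd_K}_\infty\le2E$.
\item[(iii)] The $(1+\eps/4)$-pruning $\cB$ of $\{\NN(p):p\in P\}$, which uses
at most $N$ barycenters, satisfies
$\norm{\dd_\cB-\dd_K}_\infty\le(1+\sqrt2)E$.
\end{itemize}
\end{theorem}

\begin{proof}
Use the Convergence Theorem with $m=m_0$ and $\eta=\eps/4$. By the Walk Lemma
and the General Bound Lemma, we may take $(\kappa,\lambda)$ equal to
$(1+\eta,1+\eta)$, $(1+\eta,2)$, and $(1+\sqrt2,1+\eta)$, respectively. The
error bounds follow from $(1+\eta)^3\le1+\eps$. In all three cases
$1-1/\lambda\ge\eps/5$, so the failure probability is at most
\[ 6(48/\eps)^\ell\,m_0^{-1}e^{-\eps^3k/13824}+2e^{-\eps^4k/960000}. \]
The sizes in (i) and (ii) come from Theorems \ref{th:mult} and \ref{th:size}.
\end{proof}

\section{Discussion}\label{sec:discussion}

We test the Approximation Theorem on a one-dimensional example before turning to
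its use for inference. Let $\mu$ be the measure on $K=[0,1]$ with
$\mu([0,x])=x^\ell$. Every interval of length $r$ in $K$ has mass at least
$r^\ell$, so (H1) holds with $\alpha_\mu=1$. For $L>1$ and $a\in[0,1]$, the
measure $\nu=(1-a)\mu+a\Unif_{\{L\}}$ satisfies $\Wass(\mu,\nu)\le L\sqrt a$. We
fix $m_0$ and let $N$ grow.

\para{Sharpness of the coefficients}
Consider any function $\varphi$ with
$\dd_{P,k}\le\varphi\le\Lambda\,\dd_{P,k}$ for some constant $\Lambda$. If
$a=0$ and $\sigma=0$, then $\dd_{P,k}(0)$ converges almost surely to
$\dd_{\mu,m_0}(0)=\rho(m_0)$, while $\dd_K(0)=0$. So the coefficient
$\sqrt{\ell/(\ell+2)}$ cannot be lowered.

If instead $a>m_0$ and $\sigma=L\sqrt a$, then with probability tending to one
the sample contains $k$ copies of $L$. In that case $\varphi(L)=0$, and the
error at $L$ is $L-1=a^{-1/2}\sigma-1$. Letting $a\downarrow m_0$ and
$L\to\infty$ shows that the coefficient of $m_0^{-1/2}\sigma$ cannot be less
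than one, whatever the other coefficient is.

\para{The need for pruning}
Fix $\sigma>0$ and a target error $E$, and take $L=k(E+2)$ and $a=\sigma^2/L^2$.
If $L$ appears in the sample, the cluster $C$ that it witnesses has
$\bar c\ge L/k=E+2$. As $y\to+\infty$, the difference $\dd_K(y)-f_C(y)$ tends to
$\bar c-1>E$. Since $\dd_{P,k}\le\dw_{P,k}\le f_C$, both the exact and the
witnessed $k$-distance have uniform error larger than $E$. This happens with
probability
\[ 1-(1-a)^N\sim\frac{\sigma^2}{m_0^2(E+2)^2\,N}. \]
Thus neither function admits a failure probability that is exponentially small
in $N$ uniformly over the measures $\nu$ allowed by (H2). The argument in
\cite{GMM} applies to $\nu$ a convergence theorem for measures of bounded
diameter, and this is the step that needs an additional hypothesis. Part (iii)
of Theorem~\ref{th:main} shows that pruning the witnessed barycenters is enough
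to restore an exponential bound.

\para{Inference}
Suppose that $\dd_K$ has no critical value in $(0,R)$, and that $E<r<R/4$, with
$E$ as in Theorem~\ref{th:main}. Write $K^s$ and $P^s$ for the $s$-sublevel sets
of $\dd_K$ and $\dd^\eps_{P,k}$. On the event of part (i),
\[ K^{r-E}\subseteq P^r\subseteq K^{2r}\subseteq P^{3r}\subseteq K^{4r}. \]
The inclusions among the three offsets of $K$ are homotopy equivalences
\cite{CCL}. By the argument of \cite{CEH}, the ranks of the maps induced in
homology by $P^r\subseteq P^{3r}$ are the Betti numbers of these offsets. Both
sets are unions of balls whose number is bounded in terms of $m_0$ and $\eps$
alone.

\para{Choice of the mass parameter}
For fixed $\eps$ and $\ell$, the failure probability is small as soon as $k$
exceeds a constant times $\log(1/m_0)$. When $\sigma$ is small and positive and
$N$ is large, taking $m_0$ of order $(\sigma^\ell\alpha_\mu)^{2/(\ell+2)}$
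balances the two terms and gives an error of order
$(\sigma^2/\alpha_\mu)^{1/(\ell+2)}$. The theorem also covers $\sigma=0$, where
$k$ of order $\log N$ gives an error of order
$(\log N/(\alpha_\mu N))^{1/\ell}$.

\para{Open questions}
The constants in the exponents of Theorems \ref{th:mult} and \ref{th:lower} are
far apart. We also do not know the best ratio attainable with $O(N/k)$
barycenters. The Size Bound Theorem with $t=1$, applied to the family of all
clusters, reaches every ratio above $(\sqrt2+\sqrt6)/2\approx1.93$, while
Theorem~\ref{th:lower} only excludes ratios close to one.

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BL} C.~Br\'echeteau and C.~Levrard.
The $k$-PDTM: a coreset for robust geometric inference. arXiv:1801.10346, 2018.
See also: A $k$-points-based distance for robust geometric inference,
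\emph{Bernoulli} 26, 2020.

\bibitem{BCOS} M.~Buchet, F.~Chazal, S.~Y. Oudot, and D.~R. Sheehy.
Efficient and robust persistent homology for measures.
\emph{Comput. Geom.} 58, 2016. arXiv:1306.0039.

\bibitem{BDWW} M.~Buchet, T.~K. Dey, J.~Wang, and Y.~Wang.
Declutter and resample: towards parameter free denoising.
In \emph{Proc. Symposium on Computational Geometry}, 2017. arXiv:1511.05479.

\bibitem{CDG} T.-H.~H. Chan, M.~Dinitz, and A.~Gupta.
Spanners with slack. In \emph{Proc. European Symposium on Algorithms}, 2006.

\bibitem{CCL} F.~Chazal, D.~Cohen-Steiner, and A.~Lieutier.
A sampling theory for compact sets in Euclidean space.
\emph{Discrete Comput. Geom.} 41, 2009.

\bibitem{CCM} F.~Chazal, D.~Cohen-Steiner, and Q.~M\'erigot.
Geometric inference for probability measures.
\emph{Found. Comput. Math.} 11, 2011.

\bibitem{CMM} F.~Chazal, P.~Massart, and B.~Michel.
Rates of convergence for robust geometric inference.
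\emph{Electron. J. Stat.} 10, 2016.

\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
Stability of persistence diagrams. \emph{Discrete Comput. Geom.} 37, 2007.

\bibitem{DP} D.~P. Dubhashi and A.~Panconesi.
\emph{Concentration of Measure for the Analysis of Randomized Algorithms}.
Cambridge University Press, 2009.

\bibitem{Ede} H.~Edelsbrunner.
The union of balls and its dual shape. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem{GMM} L.~Guibas, Q.~M\'erigot, and D.~Morozov.
Witnessed $k$-distance. arXiv:1102.4972, February 2011.
Journal version in \emph{Discrete Comput. Geom.} 49, 2013.

\bibitem{HK} S.~Har-Peled and N.~Kumar.
Down the rabbit hole: robust proximity search and density estimation in
sublinear space. In \emph{Proc. FOCS}, 2012. arXiv:1111.2942.

\bibitem{IKI} M.~Inaba, N.~Katoh, and H.~Imai.
Applications of weighted Voronoi diagrams and randomization to variance-based
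$k$-clustering. In \emph{Proc. Symposium on Computational Geometry}, 1994.

\bibitem{KTK} M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan.
The polynomial solvability of convex quadratic programming.
\emph{USSR Comput. Math. Math. Phys.} 20, 1980.

\bibitem{Mer} Q.~M\'erigot.
Lower bounds for $k$-distance approximation.
In \emph{Proc. Symposium on Computational Geometry}, 2013. arXiv:1303.5388.

\bibitem{Pis} G.~Pisier.
Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{Zin} M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent.
In \emph{Proc. ICML}, 2003.

\end{thebibliography}

\end{document}
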